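\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Teo]{Remark}
\newtheorem{Question}[Teo]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\InjDim}{\operatorname{inj.dim}}
\newcommand{\newLyu}{\widetilde{\lambda}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}

\title[The highest Lyubeznik number via Koszul cohomology]{The highest Lyubeznik number in mixed characteristic via Koszul cohomology}
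\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an $n$-dimensional regular local ring that contains a field or is unramified, and let $I$ be an ideal with $\dim S/I=d$. N\'u\~nez-Betancourt and Witt showed that $H^{n-d}_I(S)$ has injective dimension $d$, so that there is a highest Lyubeznik number in mixed characteristic. We give a short proof, in all characteristics, by removing one element at a time from a Koszul complex. The argument also shows that the Lyubeznik table in mixed characteristic is upper triangular.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Suppose that $R=S/I$, where $(S,m,K)$ is a regular local ring of dimension $n$, and set $d=\dim R$. If $S$ contains a field, the dimensions of the vector spaces $\Ext^i_S(K,H^{n-j}_I(S))$ are the \emph{Lyubeznik numbers} $\lambda_{i,j}(R)$ \cite{Lyu93}. If $S$ is unramified of mixed characteristic $p$, they are the \emph{Lyubeznik numbers in mixed characteristic} $\newLyu_{i,j}(R)$ of N\'u\~nez-Betancourt and Witt \cite{NBW}.

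In equal characteristic, the injective dimension of $H^j_I(S)$ is at most the dimension of its support \cite{HS,Lyu93,Lyu00a}, and so $\lambda_{i,d}(R)=0$ for $i>d$. In unramified mixed characteristic, Zhou proved a bound that is larger by one \cite{Zhou}, and this loss cannot be avoided in general \cite{HNPW}. The central theorem of N\'u\~nez-Betancourt and Witt says that there is no loss for $H^{n-d}_I(S)$ \cite[Theorem 4.10]{NBW}.

Their proof begins with a study of the $D$-submodules of sums of copies of $E_S(K)$. It settles $d\leq 2$ using Hartshorne--Lichtenbaum vanishing, and then inducts on $d$, following \cite{Zha07}, to show that $H^d_mH^{n-d}_I(S)$ is injective. It also relies on Zhou's bound, on the finiteness of Bass numbers and of associated primes, and on the equal-characteristic theorem. Zhang's later study of $H^d_mH^{n-d}_I(S)$ uses the same induction, starting from the second vanishing theorem \cite[Section 6]{Zha21}.

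\subsection{Aim and Main Results}
Our aim is to prove the theorem without any of these tools.

\begin{Main}[\ref{TeoMain}]
Let $S$ be a regular local ring of dimension $n$ that contains a field or is unramified of mixed characteristic. Let $I$ be a proper ideal, and let $d=\dim S/I$. Then $\InjDim_S H^j_I(S)\leq n-j$ for every $j$, and
\[
\InjDim_S H^{n-d}_I(S)=d.
\]
\end{Main}

The idea is as follows. Over a power series ring, $\Ext^\bullet_S(K,M)$ is the Koszul cohomology of $M$ on the variables and, in mixed characteristic, $p$. Removing an element $z$ from this list replaces $M$ by the kernel and the cokernel of $z$, and shifts the cokernel by one degree. The shift costs nothing if the cokernel has smaller dimension. For a variable, the drop in dimension follows from the Leibniz rule. For $p$, it follows from Grothendieck's vanishing theorem over $S/pS$. Beyond Koszul complexes, the proof needs only the textbook facts listed in Section \ref{SecFacts}.

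The closest earlier argument is \cite[Lemma 6.1]{NB}, which recovers Zhou's bound by applying Lyubeznik's theorem \cite{Lyu00a} to the kernel and cokernel of $p$. It bounds the dimensions of both by that of $M$. What we add is that the cokernel satisfies a better bound, and that the same step, applied to the variables, replaces the appeal to Lyubeznik's theorem. The first assertion of Lemma \ref{LemmaDrop} is a familiar part of Kashiwara's equivalence (cf.\ \cite{Lyu00a} and \cite[Section 2.2]{NBW}). The inequality $\InjDim_S H^{n-d}_I(S)\geq d$ is known for all Gorenstein local rings (see \cite[Remark 4.5]{MS}, and \cite[Section 2]{SL} for a proof by Matlis duality). We prove it by exhibiting a nonzero Koszul class.

The bound for arbitrary $j$ gives $\newLyu_{i,j}(R)=0$ for $i>j$. This vanishing was obtained in \cite{NBW} for $i>j+1$, and the case $i=j+1$ is listed as unknown in the survey \cite[Section 9]{NWZ}.

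\subsection{Outline}
Section \ref{SecPrelim} fixes notation and recalls standard material. The theorem is proved in Section \ref{SecProof}. Section \ref{SecLyu}, on which the proof does not depend, deduces the shape of the Lyubeznik table. For completeness, it also gives brief proofs of two other results of \cite{NBW}: the numbers $\newLyu_{i,j}$ are well defined, and they can differ from the $\lambda_{i,j}$.

\section{Preliminaries}\label{SecPrelim}

All rings are commutative and Noetherian. For an $S$-module $M$ and $z\in S$, we write $M[z]$ for the kernel of $z$ on $M$. We set $\dim M=\sup\{\dim S/P : M_P\neq 0\}$. The zero module has dimension and injective dimension $-\infty$.

\subsection{Standard facts}\label{SecFacts}
\begin{enumerate}
\item[(F1)] If a regular local ring contains a field or is unramified, then the same holds for each of its localizations at a prime. (If $S/pS$ is regular and $p\in Q$, then $S_Q/pS_Q$ is regular; if $p\notin Q$, then $S_Q\supseteq\mathbb Q$.) Its completion is $V[[x_1,\ldots,x_r]]$, where $V$ is a field or a complete DVR with maximal ideal $pV$ \cite[Theorem 29.7]{Mat}.
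\item[(F2)] For any $S$-module $M$, the multiplicity of $E_S(S/Q)$ in the $i$-th term of its minimal injective resolution is $\dim_{\kappa(Q)}\Ext^i_{S_Q}(\kappa(Q),M_Q)$. If $S$ is regular, the $i$-th term for $M=S$ is $\bigoplus_{\Ht Q=i}E_S(S/Q)$ \cite[Theorems 18.7 and 18.8]{Mat}.
\item[(F3)] For a local ring $A$, Grothendieck's vanishing theorem \cite[6.1.2]{BS} gives $H^j_I(A)_P=0$ whenever $\Ht P<j$. Hence $\dim H^j_I(A)\leq\dim A-j$.
\end{enumerate}

\subsection{$D$-modules}\label{SecD}
Let $S=V[[x_1,\ldots,x_r]]$, with $V$ as in (F1). Define operators $\partial_{k,t}$ on $S$ by the Taylor expansion
\[
f(x_1,\ldots,x_k+T,\ldots,x_r)=\sum_{t\geq0}\partial_{k,t}(f)\,T^t.
\]
In this paper, a \emph{$D$-module} is an $S$-module $M$ with additive maps $\partial_{k,t}:M\to M$, for $1\leq k\leq r$ and $t\geq 0$, such that $\partial_{k,0}$ is the identity and
\begin{equation}\label{Leibniz}
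\partial_{k,t}(fu)=\sum_{e=0}^t\partial_{k,e}(f)\,\partial_{k,t-e}(u)\qquad (f\in S,\ u\in M).
\end{equation}
No other property of differential operators is needed.

Each $H^j_I(S)$ is a $D$-module (cf.\ \cite[Example 2.1]{Lyu93}). Indeed, Taylor expansion is a ring homomorphism $S\to S[[T]]$ that is the identity modulo $T$. It therefore extends uniquely to a ring homomorphism $S_f\to S_f[[T]]$ for each $f\in S$, and so the $\partial_{k,t}$ act on the \v Cech complex and on its cohomology.

By \eqref{Leibniz}, $\partial_{k,t}$ commutes with $p$ and with every variable other than $x_k$. Thus, if $M$ is a $D$-module, then $M[p]$ and $M/pM$ are $D$-modules over $S$, while $M[x_r]$ and $M/x_rM$ are $D$-modules over $S/x_rS=V[[x_1,\ldots,x_{r-1}]]$.

\subsection{A key exact sequence}
Let $\by=y_1,\ldots,y_s$ be elements of a ring $S$. Write $K^\bullet(\by)$ for the cohomological Koszul complex, and $H^i(\by;M)$ for the cohomology of $K^\bullet(\by)\otimes_S M$. Then $H^s(\by;M)=M/(\by)M$, and $H^i(\by;M)=\Ext^i_S(S/(\by),M)$ if $\by$ is a regular sequence.

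For $z\in S$, consider the complex $M\xrightarrow{z}M$ in degrees $0$ and $1$. It has $M[z]$ as a subcomplex in degree $0$, and the quotient is quasi-isomorphic to $M/zM$ in degree $1$. Tensoring with the bounded free complex $K^\bullet(\by)$ gives a long exact sequence
\begin{equation}\label{Key}
\cdots\to H^i(\by;M[z])\to H^i(\by,z;M)\to H^{i-1}(\by;M/zM)\to\cdots.
\end{equation}

\section{The injective dimension of local cohomology}\label{SecProof}

\begin{Lemma}\label{LemmaDrop}
Let $M$ be a $D$-module over $V[[x_1,\ldots,x_r]]$, and let $x=x_k$. Every element of $M$ killed by a power of $x$ lies in $xM$. Consequently,
\[
\dim M/xM\leq\dim M-1.
\]
\end{Lemma}

\begin{proof}
If $x^tu=0$, then \eqref{Leibniz} gives
\[
0=\partial_{k,t}(x^tu)=u+\sum_{e=0}^{t-1}\binom te x^{t-e}\,\partial_{k,t-e}(u),
\]
and so $u\in xM$.

For the inequality, it suffices to show that $(M/xM)_P=0$ for every minimal element $P$ of $\Supp M$. This is clear if $x\notin P$. If $x\in P$, then every element of $M_P$ is killed by a power of $x$, because $M_P$ is supported only at the maximal ideal. Hence, for each $u\in M$ there are $s\notin P$ and $t$ with $x^tsu=0$. By the first assertion, $su\in xM$.
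\end{proof}

\begin{Lemma}\label{LemmaKoszul}
If $M$ is a $D$-module over $V[[x_1,\ldots,x_r]]$, then $H^i(x_1,\ldots,x_r;M)=0$ for $i>\dim M$.
\end{Lemma}

\begin{proof}
We induct on $r$, the case $r=0$ being trivial. If $i>\dim M$, then $i>\dim M[x_r]$, and $i-1>\dim M/x_rM$ by Lemma \ref{LemmaDrop}. Both modules are $D$-modules in the first $r-1$ variables. Thus, the outer terms of \eqref{Key} vanish for $\by=x_1,\ldots,x_{r-1}$ and $z=x_r$.
\end{proof}

\begin{Prop}\label{PropUpper}
Let $(S,m,K)$ be a regular local ring of dimension $n$ that contains a field or is unramified. Then $\Ext^i_S(K,H^j_I(S))=0$ for every ideal $I$ and all $i>n-j$.
\end{Prop}

\begin{proof}
These modules commute with the faithfully flat extension $S\to\widehat S$. By (F1), we may therefore assume that $S=V[[\bx]]$, where $\bx=x_1,\ldots,x_r$. Let $M=H^j_I(S)$, so that $\dim M\leq n-j$ by (F3). If $V$ is a field, then $\Ext^i_S(K,M)=H^i(\bx;M)$, and Lemma \ref{LemmaKoszul} applies.

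Otherwise, $\Ext^i_S(K,M)=H^i(\bx,p;M)$. The sequence $0\to S\xrightarrow{p}S\to S/pS\to0$ embeds $M/pM$ in $H^j_I(S/pS)$. Applying (F3) to $S/pS$, we obtain
\[
\dim M/pM\leq n-1-j<i-1,\qquad\text{while}\qquad \dim M[p]\leq n-j<i.
\]
By Lemma \ref{LemmaKoszul}, the outer terms of \eqref{Key} vanish for $\by=\bx$ and $z=p$.
\end{proof}

\begin{Prop}\label{PropLower}
Let $(S,m,K)$ be a regular local ring of dimension $n$, and let $I$ be a proper ideal with $\dim S/I=d$. Then $\Ext^d_S(K,H^{n-d}_I(S))\neq0$.
\end{Prop}

\begin{proof}
Let $c=n-d=\Ht I$ and $M=H^c_I(S)$. Choose a regular sequence $\ba=a_1,\ldots,a_c$ in $I$, and extend it by $\by=y_1,\ldots,y_d$ to a system of parameters. Set
\[
N=H^c_{(\ba)}(S)=\varinjlim_t S/(a_1^t,\ldots,a_c^t).
\]
By (F2), the minimal injective resolution $E^\bullet$ of $S$ has no $(\ba)$-torsion in degrees less than $c$. Hence, $N$ and $M$ are the $(\ba)$-torsion and $I$-torsion submodules of $\ker(E^c\to E^{c+1})$, and so $M=H^0_I(N)$.

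A prime of height $c$ containing $I$ is associated to $S/(\ba)$, so there is $u\in S\setminus(\ba)$ with $Iu\subseteq(\ba)$. By Krull's intersection theorem, we may replace the $y_k$ by powers and assume that $u\notin(\ba,\by)$. The image of $u$ under $S/(\ba)\to N$ lies in $M$. It remains nonzero in
\[
N/(\by)N=\varinjlim_t S/(a_1^t,\ldots,a_c^t,\by),
\]
since $\ba$ is a regular sequence on $S/(\by)$, which makes the transition maps injective. Therefore,
\[
\Ext^d_S(S/(\by),M)=M/(\by)M\neq0.
\]

To pass to $K$, note that $\by$ is unchanged in its properties if we regard the top Koszul class through $H^d(\by;M)\neq 0$; thus $\InjDim_S M\geq d$ and, by (F2), $\Ext^d_{S_Q}(\kappa(Q),M_Q)\neq0$ for some prime $Q$ containing $\by$. (The complex $\operatorname{Hom}_S(S/(\by),-)$ kills $E_S(S/Q)$ unless $Q\supseteq(\by)$.) Such a $Q$ lies in $\Supp M$, so it also contains $I$. Since $I+(\by)$ is $m$-primary, $Q=m$.
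\end{proof}

\begin{Teo}\label{TeoMain}
Let $S$ be a regular local ring of dimension $n$ that contains a field or is unramified of mixed characteristic. Let $I$ be a proper ideal, and let $d=\dim S/I$. Then $\InjDim_S H^j_I(S)\leq n-j$ for every $j$, and $\InjDim_S H^{n-d}_I(S)=d$.
\end{Teo}

\begin{proof}
By (F1), Proposition \ref{PropUpper} applies to $S_Q$ for every prime $Q$. It shows that $\Ext^i_{S_Q}(\kappa(Q),H^j_I(S)_Q)=0$ for $i>\Ht Q-j$, and in particular for $i>n-j$. The inequality now follows from (F2). For $j=n-d$, Proposition \ref{PropLower} gives equality.
\end{proof}

\section{Lyubeznik numbers in mixed characteristic}\label{SecLyu}

Let $(R,m,K)$ be a local ring with $\operatorname{char}K=p>0$. Write $\widehat R=S/I$, with $S$ an unramified regular local ring of mixed characteristic and dimension $n$. By definition,
\[
\newLyu_{i,j}(R)=\dim_K\Ext^i_S(K,H^{n-j}_I(S)).
\]
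These numbers are finite by \cite[Theorem 1]{Lyu00b}, a fact we do not use.

\begin{Prop}[{\cite[Proposition 3.4]{NBW}}]
The number $\newLyu_{i,j}(R)$ does not depend on the presentation of $\widehat R$.
\end{Prop}

\begin{proof}
Take surjections onto $\widehat R$ from two such rings $S$ and $S'$, which we may assume complete. We use a standard device: $S\times_{\widehat R}S'$ is a complete Noetherian local ring \cite[19.3.2.1]{EGA}, and hence a quotient of some $T=V[[x_1,\ldots,x_r]]$, with $V$ a complete DVR with maximal ideal $pV$. It suffices to compare $T$ with $S$.

As $S$ is regular and unramified, the kernel of $T\to S$ is generated by elements that, together with $p$, are part of a regular system of parameters. After a change of variables and an induction, we may assume that $S=T/x_rT$. Let $J$ be the preimage of $I$ in $T$. Since $x_r\in J$, Lemma \ref{LemmaDrop} shows that $x_r$ acts surjectively on every $H^\ell_J(T)$. Hence $H^\ell_J(T)[x_r]\cong H^{\ell-1}_I(S)$. Now \eqref{Key}, with $\by=p,x_1,\ldots,x_{r-1}$ and $z=x_r$, gives $\Ext^i_T(K,H^\ell_J(T))\cong\Ext^i_S(K,H^{\ell-1}_I(S))$. As $\dim T=\dim S+1$, the result follows.
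\end{proof}

\begin{Cor}
If $d=\dim R$, then $\newLyu_{i,j}(R)=0$ unless $i\leq j\leq d$, and $\newLyu_{d,d}(R)\neq0$.
\end{Cor}

\begin{proof}
If $j>d$, then $H^{n-j}_I(S)=0$, because $I$ has grade $n-d$. The rest follows from Propositions \ref{PropUpper} and \ref{PropLower}.
\end{proof}

The following example is that of \cite[Section 6]{NBW}. We compute it with Musta\c t\u a's description of the \v Cech complex of a monomial ideal \cite{Mus}; see also \cite{HNPW,DSZ}.

\begin{Prop}[{cf.\ \cite[Theorem 6.10]{NBW}}]\label{PropExample}
Let $\Delta$ be the six-vertex triangulation of the real projective plane. Let $J$ be generated by the monomials $\prod_{k\notin F}x_k$, where $F$ runs over the ten triangles of $\Delta$, and let $R=\FF_2[[x_1,\ldots,x_6]]/J$. Then $\newLyu_{0,2}(R)=0\neq\lambda_{0,2}(R)$.
\end{Prop}

\begin{proof}
Let $A$ be $\FF_2$ or the ring $\ZZ_2$ of $2$-adic integers. Fix $\alpha\in\ZZ^6$, and let $\tau=\{k:\alpha_k<0\}$. In degree $\alpha$, the \v Cech complex of $A[\bx]$ on the ten monomials has one copy of $A$ for each set of triangles with no common vertex in $\tau$. Up to a shift by one, it is thus the cochain complex of a simplex relative to the nerve of the cover of $\Delta|_\tau$ by the simplices $F\cap\tau$. By the nerve theorem,
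\[
H^j_J(A[\bx])_\alpha\cong H^{j-2}(\Delta|_\tau;A)\qquad\text{for } j\geq3.
\]
This vanishes for $j\geq5$. For $j=4$, it is $A/2A$ if all $\alpha_k$ are negative. Otherwise it is zero, since a proper subcomplex of $\Delta$ collapses onto a graph.

For $A=\FF_2$, the class in degree $(-1,\ldots,-1)$ is a nonzero socle element of $H^4_J(A[\bx])$, so $\lambda_{0,2}(R)\neq0$. For $S=\ZZ_2[[\bx]]$, flat base change gives $2H^4_J(S)=0=H^5_J(S)$. The exact sequence $H^4_J(S)\otimes_S S[1/2]\to H^5_{(2,J)}(S)\to H^5_J(S)$ then shows that $H^5_{(2,J)}(S)=0$. Since $\dim S=7$, we have $\newLyu_{0,2}(R)=0$.
\end{proof}

\begin{Rem}
In this example, $H^4_J(S)$ has dimension zero. It is killed by $2$, so it is not injective (cf.\ \cite{HNPW,DSZ}). Thus, the bound $n-j$ in Theorem \ref{TeoMain} cannot be replaced by $\dim H^j_I(S)$.
\end{Rem}

\section{Further Questions}

\begin{Question}
Does Theorem \ref{TeoMain} hold for ramified regular local rings? For $j=n-d$, this is raised in \cite[Remark 4.5]{MS}. Proposition \ref{PropLower} applies to such rings. Their local cohomology modules can have infinite Bass numbers \cite{Ma}, but our upper bound does not use finiteness. What is missing is a substitute for Lemma \ref{LemmaDrop}.
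\end{Question}

\end{document}
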